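\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[centering,margin=1.2in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\rk}{rk}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\Gg}{\mathcal G}
\newcommand{\Bb}{\mathcal B}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ff}{\mathcal F}
\newcommand{\Oo}{\mathcal O}
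\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fI}{\mathfrak I}

\begin{document}

\title[Integrability on Affine Double Bruhat Cells]{Superintegrability and Complete Integrability on Affine Double Bruhat Cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Hamiltonian systems that evaluation characters define on the double Bruhat cells of an affine Kac-Moody group, twisted or untwisted. We prove that they are superintegrable on every symplectic leaf. For the reduced cell of an arbitrary pair of affine Weyl group elements we compute the number of independent Hamiltonians, and obtain a combinatorial condition that is necessary and sufficient for complete integrability. The condition holds for all pairs of straight elements, and in particular for pairs of Coxeter elements.
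\end{abstract}

\maketitle

\section{Introduction}

This paper determines what kind of integrable system the characters of a loop group define on each of its double Bruhat cells. Williams proved that if $u$ and $v$ are Coxeter elements of an untwisted affine Weyl group, then coefficients of evaluation characters form a completely integrable system on the reduced cell of $(u,v)$ \cite[Theorem 5.2]{Wil}. We remove the hypotheses on $u$, on $v$ and on the affine type. We first show that the system is always superintegrable, on every symplectic leaf (Theorem \ref{thm:super}). We then show that the coefficients of the fundamental characters satisfy only the evident symmetries and explicit degree bounds, and are otherwise algebraically independent (Theorem \ref{thm:base}).

Our main result, Theorem \ref{thm:main}, measures the distance from complete integrability. To each element $u$ of the extended affine Weyl group we attach an integer $\delta(u)\geq 0$, computed from a reduced word. On the reduced cell of the loop group, the number of independent flows falls short of half the dimension of a generic leaf by exactly
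\[
\delta(u)+\delta(v).
\]
In the central extension, which is the setting of \cite{Wil}, there is one more explicit term, equal to $0$ or $1$. All of these terms vanish when $u$ and $v$ are straight, meaning that the lengths of their powers grow additively. This gives completely integrable systems of arbitrarily large dimension in every affine type.

The closest earlier results are the following. In finite type, complete integrability on Coxeter cells is due to Hoffmann, Kellendonk, Kutz and Reshetikhin \cite{HKKR}, and superintegrability to Reshetikhin \cite{Res}. In type $A_n^{(1)}$, Fock and Marshakov \cite{FM} obtained complete integrability for all cyclically reduced pairs, by identifying the systems with the dimer systems of Goncharov and Kenyon \cite{GK}. Toda-type examples in other types appear in \cite{KM}. Superintegrability for loop groups was stated as an expectation in \cite[Remark 5.5]{Wil} and, for generic leaves, in the conclusion of \cite{RS}. Theorem \ref{thm:super} confirms this expectation for invariant functions. Our criterion shows that being cyclically reduced is not necessary for complete integrability in type $A$, and is not sufficient in type $C_2^{(1)}$.

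We use several ideas from other sources. Taking first integrals from conjugacy classes under two opposite Borel subgroups is the method of \cite{Res}. The kernel and cokernel of $1-\Ad_g$ play the same role here as in the theory of multiplicative Hitchin systems \cite{HM,EP}, where singularities are labelled by dominant coweights rather than by Weyl group elements. The description of generic Newton points by Demazure powers is due to He \cite{He} and Schremmer \cite{Sch}, following Viehmann \cite{Vie}. Our dimension count is a form of Kottwitz's for Newton strata in the adjoint quotient \cite{Kot}, and centralizers of generic elements of those strata were studied in \cite{BS}. We prove the versions of these results that we need. The main new steps are Proposition \ref{prop:constant}, which excludes degenerations at finite nonzero values of the spectral parameter, and Proposition \ref{prop:k}, which computes the contributions of $0$ and $\infty$.

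The paper is organized as follows. Section \ref{sec:background} fixes our conventions for loop groups and their cells. Section \ref{sec:super} proves superintegrability. Section \ref{sec:local} studies generic elements of a single Bruhat cell and defines $\delta$. Section \ref{sec:main} contains the count of Hamiltonians, the main theorem and examples.

\section{Background on Affine Kac-Moody Groups}\label{sec:background}

We use the principal realization, which treats twisted and untwisted types together. For the standard facts recalled here see \cite[Chapters 6--8]{Kac} and \cite{Kum,PR}. A statement about generic points is one that holds on a dense open subset.

\subsection{Loop Groups}
Let $G$ be a simply connected simple complex group of rank $r$, with Lie algebra $\fg$ and Killing form $(\,,)$. Let $\theta$ be an inner or outer automorphism of type $(1,\dots,1)$ in Kac's classification, and let $m$ be its order. Then $H=G^\theta$ is a torus, and its centralizer $T$ is a maximal torus of $G$. Put $z=t^m$, $\epsilon=e^{2\pi i/m}$ and
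\[
\fL=\{\xi\in\fg[t^{\pm1}] : \xi(\epsilon t)=\theta\xi(t)\}=\fn_-\oplus\fh\oplus\fn_+ .
\]
The summands are the parts of negative, zero and positive degree in $t$. We write $\xi=\xi_-+\xi_0+\xi_+$ and $\fb_\pm=\fh\oplus\fn_\pm$. The Killing form is unimodular on the free $\CC[z^{\pm1}]$-module $\fL$, and $\langle\,,\rangle$ denotes its constant term. Evaluation at $t_0\in\CC^*$ identifies the fiber of $\fL$ at $z=t_0^m$ with $\fg$.

Every derived affine Kac-Moody algebra is a central extension $\wt\fL=\fL\oplus\CC c$ of some $\fL$. Let $\wt\Gg$ be its Kac-Moody group, and let $\Gg=\wt\Gg/\CC^*\subset G(\CC[t^{\pm1}])$ be the corresponding loop group. It has Borel subgroups $\Bb_\pm$, simple root subgroups $x_{\pm i}(\sigma)$ and Weyl group $W$. In the untwisted case the substitution $g(z)\mapsto t^{\rho^\vee}g(t^m)t^{-\rho^\vee}$ converts the usual realization into this one, and it does not change characters.

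The finite group $\Omega=\{n\in G:\theta(n)\in Z(G)n\}/H$ normalizes $\Gg$ and $\Bb_\pm$ and permutes the simple roots. Set $\wh W=W\rtimes\Omega$, with $\Omega$ of length zero. In the untwisted case this is the usual extended affine Weyl group. A representative $\dot w$ of $w\in\wh W$ is the product of a cocharacter of $H$ in the variable $t$ and a constant element of $N_G(H)\subset N_G(T)$. So for sufficiently divisible $N$ we have
\[
\dot w^N\in z^{N\nu(w)}T,
\]
where $\nu(w)\in\fh$ is a rational vector fixed by $w$. We put $e(w)=\dim\fh^w$.

Let $I_\pm$ be the group of $g\in G(\CC[[t^{\pm1}]])$ with $g(\epsilon t)=\theta g(t)$. It is the completion of $\Bb_\pm$. For $n\geq1$ let $I^n_\pm$ be the normal subgroup of elements congruent to $1$ modulo $t^{\pm n}$. The Lie algebras of these groups are $\fI_\pm$ and $\fI^n_\pm$. Throughout the paper $A=\Ad_g$, and tangent spaces are trivialized by right translation. The quotient $I_\pm\dot wI_\pm/I^n_\pm$ is a smooth irreducible variety, with tangent space $(\fI_\pm+A\fI_\pm)/A\fI^n_\pm$ at $g$, and $\dim(\fI_\pm+A\fI_\pm)/\fI_\pm=\ell(w)$. Since $I_\pm$ acts trivially on $\fI_\pm/\fI_\pm^1=\fh$, we have
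\begin{equation}\label{eq:rule}
\xi_0=w\,(A^{-1}\xi)_0\qquad\text{for } g\in I_\pm\dot wI_\pm,\quad \xi\in\fI_\pm\cap A\fI_\pm .
\end{equation}
The same rule holds in the central extension.

\subsection{Double Bruhat Cells}
Fix $\tau\in\Omega$ and $u,v\in W\tau$, and put
\[
X=\Bb_+\dot u\Bb_+\cap\Bb_-\dot v\Bb_-.
\]
This is the right translate by $\dot\tau$ of a double Bruhat cell of $\Gg$. When $\tau=1$, let $\wt X$ be its preimage in $\wt\Gg$. We recall some facts from \cite[Sections 3 and 4]{Wil}. The variety $X$ is smooth and irreducible, of dimension $\ell(u)+\ell(v)+\dim H$. Given reduced expressions $u=s_{i_1}\cdots s_{i_l}\tau$ and $v=\tau s_{j_1}\cdots s_{j_{l'}}$, the map
\begin{equation}\label{eq:fact}
(\sigma,h,\sigma')\mapsto x_{-i_1}(\sigma_1)\cdots x_{-i_l}(\sigma_l)\,\dot\tau h\,x_{j_1}(\sigma'_1)\cdots x_{j_{l'}}(\sigma'_{l'})
\end{equation}
from $(\CC^*)^l\times H\times(\CC^*)^{l'}$ to $X$ is injective with dense image.

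The cells carry the standard Poisson structure. We represent covectors on $X$ by elements of $\fL$, using $\langle\,,\rangle$, and put $R\xi=\xi_+-\xi_-$. Up to an overall constant, the Hamiltonian vectors of $\xi$ on $X$ and of its pullback to $\wt X$ are
\[
\pi(\xi)=R\xi-ARA^{-1}\xi,\qquad \wt\pi(\xi)=R\xi-\wt ARA^{-1}\xi,
\]
where $\wt A$ is the adjoint action of $g$ on $\wt\fL$. The first formula is unchanged by right translation by $\dot\tau$, since $\Ad_{\dot\tau}$ commutes with $R$.

The torus $H$ acts on $X$ and $\wt X$ by conjugation, preserving the Poisson structure. By the \emph{reduced cells} $X/H$ and $\wt X/H$ we mean geometric quotients of dense open subsets on which the quotient map is smooth. Let $e(u,v)$ be the dimension of the generic stabilizer on $X$, so that
\[
\dim X/H=\ell(u)+\ell(v)+e(u,v).
\]
For $\tau=1$, \eqref{eq:fact} shows that the generic stabilizer on both $X$ and $\wt X$ is the joint kernel of the simple roots occurring in $u$ or $v$.

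\subsection{Characteristic Systems}
Let $\chi=(\chi_1,\dots,\chi_r)\colon G\to\CC^r$ be given by the characters of the fundamental representations $V_i$, and let $\nabla\chi_i(\gamma)\in\fg^\gamma$ be their gradients. We use the following classical facts; see \cite[Sections 6 and 8]{Ste}.
\begin{enumerate}
\item[(S1)] Each fiber of $\chi$ is a finite union of conjugacy classes, and conjugacy classes have even dimension.
\item[(S2)] The $\nabla\chi_i(\gamma)$ are linearly independent if and only if $\dim\fg^\gamma=r$.
\item[(S3)] For $\gamma\in T$, the square of the determinant of the $\nabla\chi_i(\gamma)$ is a nonzero constant times $D(\gamma)=\prod_\alpha(1-\alpha(\gamma))$, the product being over all roots of $G$.
\end{enumerate}
We extend $D$ to $G$ as the coefficient of $(\lambda-1)^r$ in $\det(\lambda-\Ad_\gamma)$.

Loops $g\in\Gg\dot\tau$ satisfy $g(\epsilon t)=\omega\,\theta g(t)$ for a central element $\omega$ depending only on $\tau$. The map $\gamma\mapsto\omega\,\theta\gamma$ transforms $\chi$ by a monomial matrix $\vartheta$ with $\vartheta^m=1$. Thus $\chi(g)$ lies in
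\[
\bA=\{p\in\CC[t^{\pm1}]^r : p(\epsilon t)=\vartheta p(t)\}.
\]
Define $\bB$ in the same way using the inverse transpose of $\vartheta$. In the untwisted case with $\tau=1$, both spaces are $\CC[z^{\pm1}]^r$. For $q\in\bB$ let $f_q(g)$ be the constant term of $\sum q_i\chi_i(g)$. Its differential at $g$ is
\[
\nabla_q=\sum_i q_i\nabla\chi_i(g)\ \in\ \fz:=\ker(1-A\colon\fL\to\fL).
\]
The $f_q$ Poisson commute, and every coefficient of every evaluation character is a polynomial in them. We call them the \emph{characteristic system}.

\begin{defn}
Let $M$ be an irreducible Poisson variety with a family of commuting functions. Let $d(M)$ be the generic dimension of the span of their Hamiltonian vector fields, and $\rk M$ the generic rank of the Poisson structure. The \emph{defect} is the nonnegative integer $\frac12\rk M-d(M)$, and the system is \emph{completely integrable} if the defect is zero. It is \emph{superintegrable} if the field of rational functions commuting with the whole family has transcendence degree $\dim M-d(M)$, which is the largest possible value.
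\end{defn}

\section{Superintegrability}\label{sec:super}

In this section $M$ is an irreducible locally closed Poisson subvariety of $X$, $\wt X$, $X/H$ or $\wt X/H$. Let $H'=1$ in the first two cases and $H'=H$ in the last two. Let $S$ be the preimage of the smooth locus of $M$ in $X$ or $\wt X$. We write formulas for $\wt X$; for $X$ one sets $c=0$ and $\wt A=A$. We will use that $T_gS$ contains the Hamiltonian vector of every covector annihilating the orbit directions $(1-\wt A)\fh'$.

\subsection{Centralizers Along a Poisson Subvariety}

\begin{lemma}\label{lem:Y}
Let $Y\subset G$ be irreducible, closed and stable under conjugation. There is a smooth dense open conjugation-stable subset $Y^\circ$ on which every tangent vector to $Y$ killed by $d\chi$ is tangent to a conjugacy class.
\end{lemma}
\begin{proof}
Take the smooth points at which both the dimension of the class and the rank of $d\chi|_Y$ are maximal. The fibers of $\chi|_{Y^\circ}$ are smooth, with tangent spaces $\ker d\chi$. By (S1) they are finite unions of classes, and these classes all have the same dimension.
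\end{proof}

\begin{prop}\label{prop:constant}
For generic $g\in S$ the following hold.
\begin{enumerate}
\item The dimension of $\fg^{g(t)}$ is independent of $t\in\CC^*$, and $(1-A)\fL=\fz^\perp$.
\item If $\zeta\in T_gS$ and $d\chi(\zeta)=0$, then $\zeta\in(1-A)\fL+\CC c$.
\item The Hamiltonian vectors of the $f_q$, together with $(1-\wt A)\fh'$, span
\[
\Ff_g:=(1-\wt A)(R\fz+\fh').
\]
\end{enumerate}
\end{prop}
\begin{proof}
For any $g$, the submodules $\fz$ and $\fz^\perp$ are direct summands of $\fL$, and $Q=\fz^\perp/(1-A)\fL$ is finite-dimensional. We first show that every class in $Q$ is represented, modulo $c$, by a vector in $T_gS$. Multiplication by $z$ is invertible on $Q$. Multiplying a finite-dimensional space of representatives by large powers of $z^{\pm1}$, we see that a given class has representatives $\zeta_+\in\fn_+$ and $\zeta_-\in\fn_-$. Write $\zeta_+-\zeta_-=(1-A)\xi'$, and put
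\[
\xi=-A\xi'=\zeta_+-\zeta_--\xi'.
\]
Then $\xi_0=(A^{-1}\xi)_0$, so $\xi$ annihilates $(1-A)\fh$, and its Hamiltonian vector lies in $T_gS$. Modulo $c$ this vector is
\[
\pi(\xi)=\zeta_++\zeta_--(1-A)R\xi',
\]
which represents twice the given class.

(1) Let $\rho$ be the minimum of $\dim\fg^{g(t)}$ on $S\times\CC^*$. It is the rank of $\fz$ for generic $g$. Suppose that some irreducible component $Z$ of the locus $\dim\fg^{g(t)}>\rho$ dominates $S$. Then $Z\to S$ is generically \'etale. Let $Y$ be the closure of the union of the conjugacy classes of the $g(t)$, for $(g,t)\in Z$. At a generic point $(g,t_0)$ of $Z$ we have $g(t_0)\in Y^\circ$, and the tangent space of $Z$ is the graph of a linear form $\lambda$ on $T_gS$.

The fiber $\fz(t_0)\subset\fg$ has dimension $\rho$. Evaluation at $t_0$ maps $Q$ onto
\[
\fz(t_0)^\perp/(1-A(t_0))\fg .
\]
This space has dimension $\dim\fg^{g(t_0)}-\rho$, which is at least $2$ by (S1). By the first paragraph there is therefore a vector $\zeta\in T_gS$, lying in $\fz^\perp$ modulo $c$, with $\lambda(\zeta)=0$ and $\zeta(t_0)\notin(1-A(t_0))\fg$. Since $\lambda(\zeta)=0$, the vector $\zeta(t_0)$ is tangent to $Y$. It is killed by $d\chi$, because $\fz(t_0)$ contains the $\nabla\chi_i(g(t_0))$. This contradicts Lemma \ref{lem:Y}. Hence $1-A(t)$ has constant rank for generic $g$, and so $Q=0$.

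(2) Now let $Y$ be the closure of the union of the classes of all $g(t)$, for $(g,t)\in S\times\CC^*$. For generic $g$ we have $g(t)\in Y^\circ$ for almost all $t$. If $d\chi(\zeta)=0$, Lemma \ref{lem:Y} shows that $\zeta(t)\in(1-A(t))\fg$ for these $t$. Hence $\zeta$ is orthogonal to $\fz$, and we apply (1).

(3) For $\xi\in\fz$ we have $\wt\pi(\xi)=(1-\wt A)R\xi$. By (2), the space $\fz$ and its subspace $\{\nabla_q\}$ have the same annihilator in $T_gS$. So each element of $\fz$ has the form $\nabla_q+\xi$, with $\xi\in\fz$ vanishing on $T_gS$. By skew-symmetry, $\wt\pi(\xi)$ is killed by every covector annihilating $(1-\wt A)\fh'$. Thus $\wt\pi(\xi)\in(1-\wt A)\fh'$.
\end{proof}

\subsection{First Integrals}

\begin{thm}\label{thm:super}
In every affine type and for all $u,v$, the characteristic system is superintegrable on every irreducible Poisson subvariety $M$ of $X$, $\wt X$, $X/H$ or $\wt X/H$.
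\end{thm}

The symplectic leaves of a cell are the connected components of its intersections with the double cosets of the dual group \cite[Section 3.4]{Wil}. They are therefore subvarieties, and the theorem applies to each of them.

\begin{proof}
We claim that $\Ff_g$ is the set of vectors $\zeta$ that can be written as
\begin{equation}\label{eq:twoways}
\zeta=(1-\wt A)b_+-\gamma c=(1-\wt A)b_-+\gamma c,
\end{equation}
with $b_\pm\in\fb_\pm$, $(b_+)_0+(b_-)_0\in\fh'$ and $\gamma\in\CC$. Indeed, for $\zeta=(1-\wt A)(R\xi+\eta)$ take $b_\pm=R\xi\pm\xi+\eta$ and $\gamma c=(1-\wt A)\xi$. Conversely, given \eqref{eq:twoways}, the element $\xi=\frac12(b_+-b_-)$ lies in $\fz$, and $\frac12(b_++b_-)\in R\xi+\fh'$.

For $n\geq1$ put
\[
E_n=(I_+\dot uI_+/I_+^n)\times(I_-\dot vI_-/I_-^n).
\]
In the case of $\wt X$ we take these double cosets in the central extensions, which split over $I^1_\pm$. There is a diagonal map $S\to E_n$. Let $\Dd$ be the product of $\CC^*$ with the group of pairs in $I_+\times I_-$ whose constant terms have product in $H'$. The pairs act on $E_n$ by conjugation. The factor $\CC^*$ acts through the center, by mutually inverse scalars on the two factors. The group $\Dd$ acts through a connected algebraic quotient.

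Apply Rosenlicht's theorem \cite{Ros} to the closure of the $\Dd$-saturation of the image of $S$. It gives a smooth morphism on a dense open $\Dd$-stable subset, whose fibers are the orbits. This subset meets the image of $S$, so we obtain a rational map on $S$. Let $\psi_n$ be the product of this map with $\chi$. The functions pulled back by $\psi_n$ are $H'$-invariant, and by \eqref{eq:twoways} they are killed by the Hamiltonian vector fields of the $f_q$. It remains to show that $\ker d\psi_n=\Ff_g$ for some $n$ and some generic $g$.

Choose a generic $g$ at which all the countably many maps $\psi_n$ are defined. The spaces $\ker d\psi_n\subset T_gS$ decrease with $n$, so they stabilize. Let $\zeta$ lie in all of them. Then $d\chi(\zeta)=0$, and for each $n$ the two equations \eqref{eq:twoways} have a solution with $b_\pm\in\fI_\pm$, modulo $\wt A\fI^n_\pm$. The Lie algebra of $\Dd$ is linearly compact, so there is an exact solution with $b_\pm\in\fI_\pm$.

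By Proposition \ref{prop:constant}(2) there is a $\xi\in\fL$ with $\zeta\equiv(1-A)\xi$ modulo $c$. Then $b_+-\xi$ lies in the $t$-adic completion of $\fz$. Hence $b_+$ differs from an element of $\fL$ by an arbitrarily small element of this completion. A small enough such element lies in $\fI^1_+$ and is killed by $1-\wt A$. So we may take $b_+\in\fb_+$, and likewise $b_-\in\fb_-$. Thus $\zeta\in\Ff_g$.
\end{proof}

\section{Generic Elements of a Bruhat Cell}\label{sec:local}

We now work at $t=0$, and write $I$ and $\fI$ for $I_+$ and $\fI_+$. Replacing $t$ by $t^{-1}$ gives the corresponding statements for $v$ at $t=\infty$. Let $\Oo=\CC[[z]]$ and $F=\CC((z))$. A subscript $F$ denotes extension of scalars from $\CC[z^{\pm1}]$. The valuation on $\overline F$ is normalized by $\val z=1$. A regular function on $I\dot uI$ is one pulled back from some $I\dot uI/I^n$.

\subsection{Straight Parts}
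An element $y\in\wh W$ is \emph{straight} if $\ell(y^n)=n\ell(y)$ for all $n\geq1$. The Demazure product $w*w'$ is the largest of the elements $w_1w_1'$ with $w_1\leq w$ and $w_1'\leq w'$. It is associative. It can be written both as $ww_1'$ and as $w_1w'$, with lengths adding. The product of the $I$-double cosets of $w$ and $w'$ lies in the closure of the double coset of $w*w'$. The next lemma is essentially contained in \cite[Section 5.3]{Sch}.

\begin{lemma}\label{lem:flat}
There is a straight element $u^\flat\leq u$ such that $u^{*(n+1)}=u^{*n}u^\flat$, with lengths adding, for all large $n$.
\end{lemma}
\begin{proof}
Let $U_n$ be the set of $w\leq u$ with $\ell(u^{*n}w)=\ell(u^{*n})+\ell(w)$. Since $u^{*(n+1)}=w_1u^{*n}$ with lengths adding, $U_{n+1}\subset U_n$. So these finite sets stabilize. Write $u^{*(n+1)}=u^{*n}y_n$ with $y_n\in U_n$. For $w\in U_n$ we have $u^{*n}w\leq u^{*n}y_n$. Cancelling simple reflections on the left gives $w\leq y_n$. Thus $y_n$ is the largest element of $U_n$, and is eventually constant. Its eventual value is straight, because the lengths add.
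\end{proof}

\begin{defn}\label{def:delta}
Choose a reduced expression $u=s_{i_1}\cdots s_{i_l}\tau$, and a set $J$ of positions whose letters, followed by $\tau$, form a reduced expression for $u^\flat$. Let $y_k$ be the ordered product of the $s_{i_j}$ with $j\in J$ and $j\leq k$, and put $\beta_k=y_{k-1}\alpha_{i_k}$. Define
\begin{gather*}
\fk(u)=\{\eta\in\fh^{u^\flat} : \beta_k(\eta)=0\text{ for all }k\notin J\},\qquad \kappa(u)=\dim\fk(u),\\
\delta(u)=\tfrac12\bigl(\ell(u)-\ell(u^\flat)-e(u)-e(u^\flat)\bigr)+\kappa(u).
\end{gather*}
\end{defn}

Proposition \ref{prop:k} will show that $\fk(u)$ does not depend on the choices. If $u$ is straight, then $u^\flat=u$, $\fk(u)=\fh^u$ and $\delta(u)=0$.

We also define degree bounds. With $\lambda$ running over the weights of $V_i$, put
\[
a_i=\max_\lambda\,\lambda(-\nu(u^\flat)),\qquad b_i=\max_\lambda\,\lambda(\nu(v^\flat)).
\]
These are nonnegative rational numbers. They are constant on the sets of indices permuted by $\vartheta$, since $\theta$ fixes $\fh$. For the rest of this section $y=u^\flat$ and $\nu=\nu(y)$.

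\begin{lemma}\label{lem:pole}
We have $\ell(y)=\sum_\alpha\max(0,-\alpha(\nu))=2\sum_i a_i$. For $g\in I\dot uI$, the eigenvalues of $g$ on $V_i$ have valuation at least $-a_i$.
\end{lemma}
\begin{proof}
The first equality follows by computing $\ell(y^N)=\dim(\fI+\Ad_{\dot y^N}\fI)/\fI$ one $H$-weight at a time. The second holds because the sum of the fundamental weights is half the sum of the positive roots.

The power $g^n$ lies in the closure of the double coset of $u^{*n}=u^{*n_0}y^{n-n_0}$, for a fixed $n_0$. Since $I\subset G(\CC[[t]])$, the matrix entries of $g^n$ on $V_i$ have valuation at least $-na_i-C$, with $C$ independent of $n$. Letting $n$ tend to infinity gives the claim.
\end{proof}

\subsection{Nondegenerate Elements}
By (S3) and Lemma \ref{lem:pole}, $\val D(g)\geq-\ell(y)$ on $I\dot uI$. We call $g$ \emph{nondegenerate} if equality holds. This is an open condition, and it implies that $g$ is regular semisimple over $\overline F$. For $\xi\in\fz_F$, let $\val\xi$ be the least valuation of an eigenvalue of $\operatorname{ad}\xi$. For $q\in\bB_F$ put
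\[
|q|=\min_i(\val q_i-a_i).
\]
Let $C_u\subset\bB$ be the space of $q$ with $q_i\in\CC z^{a_i}$ for all $i$. It is a complement to $\{|q|>0\}$ in $\{|q|\geq0\}$.

\begin{lemma}\label{lem:grad}
Let $g\in I\dot uI$ be nondegenerate. The map $q\mapsto\nabla_q$ is an isomorphism $\bB_F\to\fz_F$, and $\val\nabla_q=|q|$. We have $\nabla_q\in\fI^1$ if and only if $|q|>0$. If $\nabla_q\in\fI$, then $|q|\geq0$.
\end{lemma}
\begin{proof}
Conjugate $g$ into $T(\overline F)$. By Lemma \ref{lem:pole} the vectors $z^{a_i}\nabla\chi_i(g)$ are integral, and by (S3) their determinant is a unit. This proves the first two statements. Elements of $\fI$ have integral eigenvalues, and those of $\fI^1$ have eigenvalues of positive valuation. It remains to see that $|q|>0$ implies $\nabla_q\in\fI^1$. In this case $f_q$ vanishes on $I\dot uI$ by Lemma \ref{lem:pole}. So $\nabla_q$ lies in $\fI^\perp=\fI^1$.
\end{proof}

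We will twice use the following observation. Let $\Lambda$ be a lattice in an $A$-stable subspace $E\subset\fL_F$. Since $\lambda-A$ maps $\Lambda$ into $\Lambda+A\Lambda$,
\begin{equation}\label{eq:lattice}
\dim(\Lambda+A\Lambda)/\Lambda\leq n\quad\Longrightarrow\quad z^n\det(\lambda-A|_E)\in\Oo[\lambda].
\end{equation}
If moreover this polynomial takes a unit value at $\lambda=1$, then $(1-A)\Lambda=\Lambda+A\Lambda$.

In particular, for $g\in I\dot wI$ we may define $P_g(\lambda)$ to be the reduction of $z^{\ell(w)}\det(\lambda-A)$ modulo $z$. An element $g\in I\dot yI$ is nondegenerate exactly when $P_g$ vanishes to order $r$, and no more, at $\lambda=1$.

\begin{lemma}\label{lem:straight}
For generic $h\in H$, every element of $I^1\dot yhI^1$ is nondegenerate. Moreover, $\dim C_u=e(y)$.
\end{lemma}
\begin{proof}
First consider $g=\dot yh$. Let $\fm\subset\fg$ be the centralizer of $\nu$, and let $\fL_\fm=\fL\cap\fm[t^{\pm1}]$. The eigenvalues of $A$ on the orthogonal complement of $\fm$ have the nonzero valuations $\alpha(\nu)$. By Lemma \ref{lem:pole} they contribute exactly $-\ell(y)$ to $\val D(g)$.

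The element $y$ permutes the affine roots of $\fL_\fm$, and some power $y^N$ fixes all of them. Since $y$ is straight, every inversion of $y$ is an inversion of $y^N$. So $y$ preserves the signs of these roots. Average the degree in $z$ over $y$-orbits. This gives an $A$-invariant $\QQ$-grading of the Lie algebra $\fL_\fm$, whose degree zero part is $\fh$. The new degree of a vector of $H$-weight $\beta$ exceeds the old one by $\beta(\mu)$, for a fixed rational $\mu\in\fh$. Evaluation at $t=1$ yields a grading $\fm=\bigoplus_{j\in\QQ/\ZZ}\fm_j$ with $\fm_0=\fh$. The map $\Ad_{z^\mu}$ identifies $\fL_\fm$ with $\bigoplus_{j\in\QQ}\fm_jz^j$, and identifies $A$ with the constant automorphism $\Ad_n$, where $n=g(1)$.

The element $n$ normalizes $T$ and fixes $\nu$. It is thus a semisimple element of the Levi subgroup with Lie algebra $\fm$, and $\fm^n$ is reductive of rank $r$. This algebra is graded, with degree zero part $\fh^y$. Multiplying $h$ by a generic element of $\exp\fh^y$, we may assume that $n$ fixes no vector of nonzero $\fh^y$-weight. Then $\fh^y$ is central in $\fm^n$, so $[\fm^n,\fm^n]$ has no component of degree zero. But an automorphism of finite order of a nonzero semisimple Lie algebra has a nonzero fixed vector \cite{BM}. Hence $\fm^n$ is a Cartan subalgebra.

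The eigenvalues of $A$ on $\fm$ are therefore constants, and exactly $r$ of them equal $1$. So $g$ is nondegenerate for this $h$, and hence for generic $h$. Moreover $\fz$ is identified with $\bigoplus_j\fm_j^nz^j$, and $\val$ with the lowest degree. Lemma \ref{lem:grad}, applied to $y$, now gives $C_u=C_y\cong\fh^y$.

It remains to show that $P_g$ is constant on $I^1\dot yhI^1$. Since $y$ is straight, $g^N$ is conjugate under $I^1$ to $(\dot yh)^Nb$ for some $b\in I^1$. Write $\lambda-\Ad((\dot yh)^Nb)$ in a $T$-weight basis of $\fg$, and multiply the row of each root $\alpha$ by $z^{N\max(0,-\alpha(\nu))}$. Modulo $t$ the result is a diagonal matrix independent of $b$, with nonzero polynomials in $\lambda$ on the diagonal. Hence
\[
\prod_{\omega^N=1}P_g(\omega\lambda)=\pm P_{g^N}(\lambda^N)
\]
is a nonzero polynomial independent of $g$. So $P_g$ takes finitely many values on the irreducible set $I^1\dot yhI^1$, and is constant.
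\end{proof}

\subsection{Centralizers in the Iwahori Subalgebra}
For $g\in I\dot uI$, let $\fk_g$ be the image of $\fz_F\cap\fI$ in $\fI/\fI^1=\fh$. It is unchanged by conjugation by $I$, and it lies in $\fh^u$ by \eqref{eq:rule}.

\begin{prop}\label{prop:k}
Every nondegenerate $g\in I\dot uI$ satisfies $\fk_g\supset\fk(u)$. A generic $g\in X$ is nondegenerate and satisfies $\fk_g=\fk(u)$.
\end{prop}
\begin{proof}
For nondegenerate $g$, Lemma \ref{lem:grad} shows that $q\mapsto\nabla_q$ embeds $C_u$ in the finite-dimensional space $z^{-1}\fI^1/\fI^1$. The embedding depends regularly on $g$, and $\fk_g$ is the intersection of its image with $\fh$. So among nondegenerate elements the condition $\fk_g\supset\fk(u)$ is closed, and the condition $\dim\fk_g\leq\kappa(u)$ is open.

\emph{Lower bound.} Write $\fL_F=\fl\oplus\fl'$, where $\fl$ is the zero weight space of $\fk(u)$ and $\fl'$ is the sum of the other weight spaces. Consider
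\[
g_\sigma=p_1\cdots p_l\,\dot\tau h,\qquad
p_k=\begin{cases}\dot s_{i_k}&k\in J,\\ x_{-i_k}(\sigma)&k\notin J.\end{cases}
\]
Then $g_\sigma\in I\dot uI$ for $\sigma\neq0$, and $g_0$ represents $y$. Choose $h$ so that $g_0$ is nondegenerate. Then so is $g_\sigma$ for generic $\sigma$.

The product $p_1\cdots p_k$ equals $\dot y_k$ multiplied on the left by elements of the root subgroups of the $-\beta_j$ with $j\notin J$. These subgroups centralize $\fk(u)$. Hence $g_\sigma$ centralizes $\fk(u)$, and the lattices $\Lambda_k=\Ad(p_1\cdots p_k)\fI$ are $\fk(u)$-stable. The quotient $(\Lambda_{k-1}+\Lambda_k)/\Lambda_{k-1}$ is a line of weight $-\beta_k$, except that it is zero when $\sigma=0$ and $k\notin J$. Let $n'$ be the number of $k$ such that $\beta_k$ is nonzero on $\fk(u)$. All such $k$ lie in $J$. Summing over $k$, we see that \eqref{eq:lattice} applies to $\fI\cap\fl'$ with $n=n'$, for every $\sigma$. For $\sigma=0$ it also applies to $\fI\cap\fl$ with $n=\ell(y)-n'$.

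This gives a factorization of $P_{g_0}$. The factor coming from $\fl$ vanishes to order at least $r$ at $\lambda=1$, because $g_0$ lies in the Levi subgroup $Z_G(\fk(u))$, which has rank $r$. So the factor coming from $\fl'$ does not vanish at $\lambda=1$. That is, $z^{n'}\det(1-A|_{\fl'})$ is a unit for $\sigma=0$, and hence for generic $\sigma$. For such $\sigma\neq0$,
\[
(1-A)(\fI\cap\fl')=(\fI+A\fI)\cap\fl'.
\]
Let $I_\fl$ be the centralizer of $\fk(u)$ in $I$. The last equality says that the map
\[
I\times I_\fl\times I_\fl\to I\dot uI/I^n,\qquad (b,b_1,b_2)\mapsto b\,b_1g_\sigma b_2\,b^{-1}
\]
is submersive at the identity, for every $n$. So the $I$-conjugates of elements centralizing $\fk(u)$ are dense in $I\dot uI$. They satisfy $\fk_g\supset\fk(u)$, and by closedness so does every nondegenerate element.

\emph{Upper bound.} Now take $p_k=x_{-i_k}(1)$ for $k\in J$, and keep $p_k=x_{-i_k}(\sigma)$ for $k\notin J$. Then $g_0\in I^1\dot yhI^1$ for a fixed representative $\dot y$. By Lemma \ref{lem:straight} we may again choose $h$ so that $g_0$ is nondegenerate. Let $Q_\sigma$ be the space of $q\in C_u$ with $\nabla_q(g_\sigma)\in\fI$. For generic $\sigma$ it is isomorphic to $\fk_{g_\sigma}$ and has constant dimension. Let $Q_0'$ be the limit of these spaces in the Grassmannian, along a sequence $\sigma\to0$.

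Take $q=\lim q_\sigma\in Q_0'$ with $q_\sigma\in Q_\sigma$, and put
\[
\xi^k(\sigma)=\Ad(p_1\cdots p_k)^{-1}\nabla_{q_\sigma}(g_\sigma).
\]
These are Laurent polynomials of bounded degree, and they have limits $\xi^k$. For $\sigma\neq0$, both $\xi^0(\sigma)$ and $\xi^l(\sigma)$ lie in $\fI$. It follows that all the $\xi^k(\sigma)$ do. Indeed, the word is reduced, so after left multiplication by an element of $I$ the cosets $p_1\cdots p_kI$ become $\dot s_{i_1}\cdots\dot s_{i_k}I$. The claim then follows because the inversion sets of these prefixes are nested.

By \eqref{eq:rule}, $\xi^k(\sigma)_0=s_{i_k}\xi^{k-1}(\sigma)_0$, and this relation persists in the limit. For $k\notin J$ we also have $\xi^k=\xi^{k-1}$, since $p_k$ tends to $1$. Put $\eta=(\xi^0)_0$. We conclude that $(\xi^k)_0=y_k^{-1}\eta$ for all $k$, and that $\beta_k(\eta)=0$ for $k\notin J$. Also $\eta\in\fh^y$, since $\xi^0=\nabla_q(g_0)$ commutes with $g_0$. So $\eta\in\fk(u)$. The map $q\mapsto\eta$ is injective, by Lemma \ref{lem:grad} applied to $g_0$. Hence $\dim\fk_{g_\sigma}\leq\kappa(u)$ for generic $\sigma$.

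Finally, \eqref{eq:fact} extends to a map $(\CC^*)^l\times H\times\CC^{l'}\to I\dot uI$ whose image contains these $g_\sigma$. By openness, a generic point of $X$ is nondegenerate and has $\dim\fk_g\leq\kappa(u)$.
\end{proof}

\section{Complete Integrability}\label{sec:main}

We now combine the analysis at $0$ and $\infty$ with the results of Section \ref{sec:super}. A generic $g\in X$ is nondegenerate at both points, so $g(t)$ is regular for almost all $t$. By Proposition \ref{prop:constant}(1) it is regular for all $t\in\CC^*$. By (S2), the $\nabla\chi_i(g(t))$ then form a basis of $\fg^{g(t)}$ for every $t$. Therefore
\begin{equation}\label{eq:iso}
\bB\to\fz,\qquad q\mapsto\nabla_q,\qquad\text{is an isomorphism for generic }g\in X.
\end{equation}

\subsection{The Spectral Map}
For $g\in X$ put
\[
\fc_\pm=\{\xi\in\fb_\pm\cap A\fb_\pm : \xi_0=(A^{-1}\xi)_0\},\qquad \fc^1_\pm=\fn_\pm\cap A\fn_\pm .
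\]
By \eqref{eq:rule}, the map $\xi\mapsto\xi_0$ embeds $\fc_+/\fc_+^1$ in $\fh^u$. It is onto: if $g=b\dot ub'$ with $b,b'\in\Bb_+$, then $\Ad_b\fh^u\subset\fc_+$. Likewise $\fc_-/\fc^1_-\cong\fh^v$. The intersection $\fc_+\cap\fc_-=\fz\cap\fh$ is the Lie algebra of the stabilizer of $g$ in $H$.

\begin{lemma}\label{lem:kernel}
The annihilator of $T_gX$ in $\fL$ is $\fc^1_+\oplus\fc^1_-$, and it meets $\fz$ in $(\fz\cap\fn_+)\oplus(\fz\cap\fn_-)$. The space of $\xi$ with $\xi\perp(1-A)\fh$ and $\pi(\xi)\in(1-A)\fh$ is $\fc_++\fc_-$, and it meets $\fz$ in $(\fz\cap\fb_+)+(\fz\cap\fb_-)$.
\end{lemma}
\begin{proof}
Put $\xi'=A^{-1}\xi$. The condition $\xi\perp(1-A)\fh$ means that $\xi_0=\xi'_0$. When it holds,
\[
\pi(\xi)=(R+1)\xi-A(R+1)\xi'=2(\xi_+-A\xi'_+)+(1-A)\xi_0 .
\]
This lies in $(1-A)\fh$ exactly when $\xi_++\eta=A(\xi'_++\eta)$ for some $\eta\in\fh$. In that case $\xi_++\eta\in\fc_+$ and $\xi-\xi_+-\eta\in\fc_-$, and both lie in $\fz$ if $\xi$ does. Conversely, elements of $\fc_\pm$ satisfy the condition. This proves the second statement.

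If $\xi$ annihilates $T_gX\supset\fh+A\fh$, then $\xi_0=\xi_0'=0$ and $\pi(\xi)=0$. So the same argument applies with $\eta=0$. Conversely, $\fc^1_\pm$ annihilates $\fb_\pm+A\fb_\pm\supset T_gX$.
\end{proof}

Let $\bA^{u,v}\subset\bA$ be the space of $p$ such that $p_i$ involves only the powers $z^n$ with $-a_i\leq n\leq b_i$.

\begin{thm}\label{thm:base}
The characters define a dominant map $\chi\colon X\to\bA^{u,v}$, and
\[
\dim\bA^{u,v}=\tfrac12\bigl(\ell(u^\flat)+\ell(v^\flat)+e(u^\flat)+e(v^\flat)\bigr).
\]
\end{thm}
\begin{proof}
The image lies in $\bA^{u,v}$ by Lemma \ref{lem:pole}. Let $g$ be generic. By Lemma \ref{lem:grad}, the isomorphism \eqref{eq:iso} identifies $\fz\cap\fn_+$ with the $q$ such that $q_i$ involves only powers $z^n$ with $n>a_i$. It identifies $\fz\cap\fn_-$ with those such that $q_i$ involves only powers with $n<-b_i$. The sum of these two spaces is the annihilator of $\bA^{u,v}$. By Lemma \ref{lem:kernel}, the transpose of $d\chi$ is therefore injective on $(\bA^{u,v})^*$, which proves dominance.

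For the dimension, diagonalize $\vartheta$ by a linear change of the $\chi_i$ within each set of indices that it permutes. This does not affect the $a_i$ or the $b_i$. Now $\bA=\bigoplus_j z^{\mu_j}\CC[z^{\pm1}]$ for some rational numbers $\mu_j$, and
\[
\dim\bA^{u,v}=\sum_j\bigl(\lfloor a_j+\mu_j\rfloor+\lfloor b_j-\mu_j\rfloor+1\bigr).
\]
Let $\phi_j$ be the fractional part of $a_j+\mu_j$. It vanishes for exactly $\dim C_u=e(u^\flat)$ indices. By the proof of Lemma \ref{lem:grad}, the Gram matrix of the vectors $z^{a_j}\nabla\chi_j(g)$ is integral with unit determinant. Its $(j,k)$ entry lies in $z^{\phi_j+\phi_k}F$. So there is a permutation $j\mapsto j'$ with $\phi_j+\phi_{j'}\in\ZZ$ for all $j$, and consequently
\[
\sum_j\phi_j=\tfrac12\bigl(r-e(u^\flat)\bigr).
\]
In the same way, the fractional parts of the $b_j-\mu_j$ sum to $\frac12(r-e(v^\flat))$. Since $\sum a_j=\frac12\ell(u^\flat)$ and $\sum b_j=\frac12\ell(v^\flat)$, the formula follows.
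\end{proof}

\subsection{The Main Theorem}
For $u,v\in W$, put $\varepsilon(u,v)=1$ if $\nu(u)$ and $\nu(v)$ are not both zero, while $\nu(u)\perp\fk(u)$ and $\nu(v)\perp\fk(v)$. Put $\varepsilon(u,v)=0$ otherwise.

\begin{thm}\label{thm:main}
Let $u,v\in\wh W$ lie in the same coset of $W$, in any affine type. For the characteristic system on $X/H$ we have
\begin{align*}
\rk(X/H)&=\ell(u)+\ell(v)-e(u)-e(v)+2e(u,v),\\
d(X/H)&=\dim\bA^{u,v}-\kappa(u)-\kappa(v)+e(u,v).
\end{align*}
Its defect is $\delta(u)+\delta(v)$, and $\delta$ takes nonnegative integer values. For $u,v\in W$, the defect on $\wt X/H$ is $\delta(u)+\delta(v)+\varepsilon(u,v)$.

In particular, the system on $X/H$ is completely integrable if and only if $\delta(u)=\delta(v)=0$. The system on $\wt X/H$ is completely integrable if and only if also $\varepsilon(u,v)=0$.
\end{thm}
\begin{proof}
Let $g$ be generic. By Lemma \ref{lem:kernel}, the kernel of the Poisson structure of $X/H$ is
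\[
(\fc_++\fc_-)/(\fc_+^1\oplus\fc^1_-).
\]
This has dimension $e(u)+e(v)-e(u,v)$, which gives the rank.

By \eqref{eq:iso} and Lemma \ref{lem:kernel}, $d(X/H)$ is the codimension of $(\fz\cap\fb_+)+(\fz\cap\fb_-)$ in $\fz$. The subspace $(\fz\cap\fn_+)\oplus(\fz\cap\fn_-)$ has codimension $\dim\bA^{u,v}$, by the proof of Theorem \ref{thm:base}. Since $C_u$ consists of polynomial vectors, Lemma \ref{lem:grad} and Proposition \ref{prop:k} give
\[
(\fz\cap\fb_+)/(\fz\cap\fn_+)\cong\fk(u),\qquad(\fz\cap\fb_-)/(\fz\cap\fn_-)\cong\fk(v).
\]
The intersection of $\fz\cap\fb_+$ and $\fz\cap\fb_-$ is $\fz\cap\fh$, which has dimension $e(u,v)$. This gives the formula for $d(X/H)$. Substituting the dimension from Theorem \ref{thm:base} yields the defect. Taking $v=\tau$, for which $\delta(v)=0$, shows that $\delta(u)$ is a nonnegative integer.

Now let $u,v\in W$. The generic stabilizers on $X$ and $\wt X$ agree, so $c$ spans the vertical direction of $\wt X/H\to X/H$. The cotangent space of $X/H$ is the hyperplane $c^\perp$ in that of $\wt X/H$, with the restricted skew form. Hence $\rk(\wt X/H)$ exceeds $\rk(X/H)$ by $2$ if $c$ is a Hamiltonian vector, and equals it otherwise. Similarly, $d$ increases by $1$ if $c$ is the Hamiltonian vector of some $f_q$, and is unchanged otherwise.

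A covector with Hamiltonian vector $c$ annihilates $c$, by skew-symmetry. So it is represented by an element of $\fc_++\fc_-$. Let $\xi\in\fc_+$, and put $\xi'=A^{-1}\xi$ and $\eta=\xi_0\in\fh^u$. Write $\wt A\xi'=\xi+\gamma c$. Then
\[
\wt\pi(\xi)=\xi_+-\wt A\xi'_+=-(1-\wt A)\eta-\gamma c,
\]
so the Hamiltonian vector of $\xi$ on $\wt X/H$ is $-\gamma c$. By \eqref{eq:rule} in the central extension, $u\eta=\eta+\gamma c$, and hence $u^N\eta=\eta+N\gamma c$. The element $u^N$ is the translation by $N\nu(u)$. By the formula for the action of translations \cite[Section 6.5]{Kac}, $\gamma$ is a fixed nonzero multiple of $(\nu(u),\eta)$. The same computation applies to $\fc_-$ and $v$.

As $\xi$ runs over $\fc_+$, the element $\eta$ runs over $\fh^u$, which contains the rational vector $\nu(u)$. As $\xi$ runs over $\fz\cap\fb_+$, it runs over $\fk(u)$. So the rank increases exactly when $\nu(u)$ or $\nu(v)$ is nonzero. The number $d$ increases exactly when $\nu(u)\not\perp\fk(u)$ or $\nu(v)\not\perp\fk(v)$. The defect therefore changes by $\varepsilon(u,v)$.
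\end{proof}

\begin{remark}
When the defect is positive, Theorem \ref{thm:super} supplies the additional rational first integrals. We do not address whether some of them can always be chosen to complete the characters to a completely integrable system. Also, Theorem \ref{thm:super} covers every leaf, whereas the defect describes the generic leaves.
\end{remark}

\subsection{Straight Elements and Other Examples}
Call a coefficient of $z^n$ in $\chi_i$ \emph{interior} if $-a_i<n<b_i$, and \emph{extreme} if $n$ equals $-a_i$ or $b_i$.

\begin{corollary}\label{cor:straight}
If $u$ and $v$ are straight, then a basis of the span of the interior coefficients is a completely integrable system on $X/H$, and the extreme coefficients are Casimirs. If moreover $u,v\in W$ and they are not both trivial, then adding one suitable extreme coefficient gives a completely integrable system on $\wt X/H$.
\end{corollary}
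\begin{proof}
Here $\delta(u)=\delta(v)=0$. We have $\kappa(u)=e(u)=\dim C_u$, so $\fz\cap\fb_+$ corresponds under \eqref{eq:iso} to the whole of $\{|q|\geq0\}$. The same holds at infinity. Thus the differentials of the interior coefficients span a complement to $(\fz\cap\fb_+)+(\fz\cap\fb_-)$ in $\fz$, and those of the extreme coefficients lie in this sum.

A nontrivial straight element $u\in W$ has $0\neq\nu(u)\in\fk(u)$. Hence $\varepsilon(u,v)=0$, and the Hamiltonian vector of some extreme coefficient is a nonzero multiple of $c$.
\end{proof}

All translations are straight. So are Coxeter elements \cite{Spe}, and hence all their powers. For Coxeter elements in untwisted type we have $e(u,v)=0$ and $e(u),e(v)\geq1$, so $d(X/H)\leq r$. All the $a_i$ and $b_i$ are positive, so the $r$ constant terms are interior, and they are therefore all of the interior coefficients. Corollary \ref{cor:straight} thus recovers the integrable systems of \cite[Theorem 5.2]{Wil}, with the last Hamiltonian taken from a fundamental character. For general straight elements the interior coefficients play the role of the interior points of the Newton polygon in \cite{GK,FM}.

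In type $A_1^{(1)}$ the elements of $W$ of even length are straight. An element $u$ of odd length has $\ell(u^\flat)=\ell(u)-1$, $e(u^\flat)=1$ and $e(u)=\kappa(u)=0$. So $\delta$ vanishes on $W$, and all the corresponding reduced cells $X/H$ are completely integrable.

Finally, consider an untwisted type, and let $w_0$ be the longest element of the finite Weyl group. Let $y\in W$ be a translation such that $\ell(w_0y^n)=\ell(w_0)+n\ell(y)$ for all $n\geq0$. Then $u=w_0y$ is the longest element of its double coset under the finite Weyl group, so $u*w_0=u$ and $u^{*n}=w_0y^n$. Thus $u^\flat=y$. Taking for $J$ the letters of $y$ gives $\fk(u)=0$, and
\[
\delta(w_0y)=\tfrac12\bigl(\ell(w_0)-r-e(w_0)\bigr).
\]
This equals $0$ in type $A_2^{(1)}$, $1$ in type $C_2^{(1)}$ and $56$ in type $E_8^{(1)}$.

Take $y=1$, and let $v$ be a Coxeter element. In type $A_2^{(1)}$ the resulting system is completely integrable, although $w_0$ does not have minimal length in its conjugacy class. In type $C_2^{(1)}$ it has defect $1$, although both $w_0$ and $v$ have minimal length in their classes. The term $\varepsilon$ also occurs: in type $A_2^{(1)}$, take $u=v=w_0y$ with $w_0\nu(y)\neq-\nu(y)$. Then $\nu(u)\neq0$ and $\fk(u)=0$, so $X/H$ is completely integrable while $\wt X/H$ has defect $1$.

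\end{document}
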